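# Uniqueness and Stability of the Fixed Points of Generalized Approximate Message Passing with Arbitrary Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract**—Sum-product generalized approximate message passing (GAMP) approximates the posterior marginals of a generalized linear model. Rangan, Schniter, Riegler, Fletcher and Cevher proved that, for any transform matrix, its fixed points are critical points of a non-convex free energy. We prove that for log-concave priors and likelihoods there is exactly one fixed point, and that it is the global minimizer of this energy. Neither smoothness nor strict convexity is needed. We then show that damping the natural parameters of the input beliefs makes GAMP converge for every matrix. For smooth log-concave likelihoods, this holds with any prior, including sparse, discrete and heavy-tailed ones. For log-concave models we also give an explicit damping level that ensures local stability. Counterexamples show that uniqueness requires log-concave priors, that damping only the means can fail, and that a constant damping level cannot in general serve all initial states.

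## I. Introduction

Consider a vector $\mathbf x\in\mathbb R^n$ with independent components $x_j\sim P_j$, observed through a matrix $\mathbf A\in\mathbb R^{m\times n}$ and a componentwise channel. Writing $\ell_i(z_i)=p(y_i|z_i)$ for the likelihoods, the posterior is

$$P(d\mathbf x|\mathbf y)=\frac1{Z(\mathbf y)}\prod_{i=1}^m\ell_i\big((\mathbf{Ax})_i\big)\prod_{j=1}^nP_j(dx_j).\tag{1}$$

Sum-product GAMP [2] estimates the marginals of (1) by scalar computations and matrix-vector products. The main theorem of Rangan *et al.* [1, Theorem 2] states that, for arbitrary $\mathbf A$, each of its fixed points is a critical point of the large system limit Bethe free energy (LSL-BFE); see also [3]. This energy is not convex in the beliefs. The theorem therefore leaves open whether a fixed point exists, whether it is unique, whether it minimizes the energy, and whether it can be reached. Indeed, GAMP can diverge [4], [5].

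Later work gives partial answers. Rangan, Schniter, Fletcher and Sarkar [5] damp the means. They prove global convergence for Gaussian models, and local stability for strictly convex penalties when the variances are frozen. The double-loop ADMM-GAMP method of Rangan, Fletcher, Schniter and Kamilov [6] reaches a *local* minimum of the LSL-BFE for smooth, strictly convex penalties. Vila *et al.* [7] adapt the damping by monitoring the energy, without a convergence proof. Alternating-minimization variants appear in [8], [9], with global optimality asserted in the Gaussian case. For i.i.d. Gaussian $\mathbf A$, Celentano, Fan, Lin and Mei [10] prove local convexity of the closely related TAP free energy and local convergence of natural gradient descent. They obtain global convexity for large noise or small sampling ratio.

This paper answers the four questions for arbitrary $\mathbf A$. For log-concave models, the fixed point exists whenever the posterior does, is unique, and is the *global* minimizer of the LSL-BFE (Theorem 1). A single-loop damped GAMP, with all variances adapting, converges to it geometrically. The same iteration converges to a fixed point for non-log-concave priors (Theorem 2). Theorem 3 gives an explicit stability threshold, and Theorem 4 rules out three natural strengthenings.

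The main new ingredient is that the LSL-BFE of a log-concave model has a convex structure in the means and the *logarithms* of the variances. The scalar inequality behind this is proved by the $L^2$ method that Cordero-Erausquin, Fradelizi and Maurey [11] used for the Gaussian (B)-theorem, together with a Poincaré bound of Klartag [12].

## II. Review of GAMP and Its Free Energy

### A. Model

**Assumption 1.**

- (a) $\mathbf A$ has no zero row or column.
- (b) Each $P_j$ is a probability measure on $\mathbb R$ other than a point mass.
- (c) Each $\ell_i$ is log-concave, bounded and non-constant, and the interior $I_i$ of its support is non-empty.
- (d) For each $i$, at least one of the following holds:
  - (d1) $A_{ij}\ne0$ for some $j$ such that $P_j$ has a bounded density;
  - (d2) $\ell_i$ is positive and $C^2$, its first two derivatives are bounded, and $(\log\ell_i)''<0$.

We call the model *log-concave* if, in addition, each $P_j$ has a log-concave density. Then (d1) is automatic, so Laplace priors, box constraints and noiseless quantizers are all allowed. Condition (d2) covers additive white Gaussian noise (AWGN), logistic, probit and log-link Poisson channels, with no restriction on the priors beyond (b).

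### B. Generalized Approximate Message Passing

Let $\nu$ be a prior $P_j$ or a measure $\ell_i(u)\,du$. For $h\in\mathbb R$ and $\gamma>0$, define the probability measure

$$\nu^{h,\gamma}(du)=\exp\big(hu-\tfrac12\gamma u^2-\psi(h,\gamma)\big)\,\nu(du).\tag{2}$$

As in [1], "$.$" and "$./$" are componentwise operations and $\mathbf S=\mathbf A.\mathbf A$.

> **Algorithm 1** (Sum-product GAMP with damping)
>
> Choose $\boldsymbol\lambda^0=(\mathbf h^0,\boldsymbol\gamma^0)$ with $\boldsymbol\gamma^0>0$, and $\mathbf s^{-1}\in\mathbb R^m$. For $t=0,1,\dots$:
>
> 1. $(x_j^t,v_j^t)\gets$ mean and variance of $b_{x_j}^t=P_j^{h_j^t,\gamma_j^t}$
> 2. $\boldsymbol\tau^t\gets\mathbf S\mathbf v^t$, $\quad\mathbf p^t\gets\mathbf A\mathbf x^t-\boldsymbol\tau^t.\mathbf s^{t-1}$
> 3. $(z_i^t,\tau_{z_i}^t)\gets$ mean and variance of $b_{z_i}^t(u)\propto\ell_i(u)\,e^{-(u-p_i^t)^2/(2\tau_i^t)}$
> 4. $\mathbf s^t\gets(\mathbf z^t-\mathbf p^t)./\boldsymbol\tau^t$, $\quad\boldsymbol\tau_s^t\gets(\mathbf 1-\boldsymbol\tau_z^t./\boldsymbol\tau^t)./\boldsymbol\tau^t$
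> 5. $\mathbf T^t\gets\big(\mathbf x^t.(\mathbf S^T\boldsymbol\tau_s^t)+\mathbf A^T\mathbf s^t,\ \ \mathbf S^T\boldsymbol\tau_s^t\big)$
> 6. $\boldsymbol\lambda^{t+1}\gets(1-\theta_t)\boldsymbol\lambda^t+\theta_t\mathbf T^t$, where $\theta_t\in(0,1]$

For $\theta_t\equiv1$ this is the algorithm of [1], with $\mathbf v=\boldsymbol\tau_x$, $\boldsymbol\tau=\boldsymbol\tau_p$, $\boldsymbol\gamma=\mathbf 1./\boldsymbol\tau_r$ and $\mathbf h=\mathbf r./\boldsymbol\tau_r$. The fixed points do not depend on $\theta_t$. Assumption 1(c) keeps $\boldsymbol\tau_s$, and hence $\boldsymbol\gamma$, positive (Lemma 1). Damping of natural parameters, as in line 6, is customary in expectation propagation [13] and is the form taken by the natural gradient steps of [10].

### C. Bethe Free Energy

For product beliefs with finite positive variances, the LSL-BFE of [1] is

$$J(b_x,b_z)=\sum_jD(b_{x_j}\|P_j)+\sum_i\Big[D(b_{z_i}\|\ell_i)+\frac{\operatorname{var}(b_{z_i})}{2\tau_i}+\frac12\log(2\pi\tau_i)\Big],\tag{3}$$

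where $D$ is relative entropy. The associated optimization is

$$\min J(b_x,b_z)\quad\text{s.t.}\quad\mathbb E(\mathbf z|b_z)=\mathbf A\,\mathbb E(\mathbf x|b_x),\quad\boldsymbol\tau=\mathbf S\operatorname{var}(\mathbf x|b_x).\tag{4}$$

Let $G_i(\mu,\tau_i)$ be the minimum of the $i$th bracket in (3) over beliefs with mean $\mu$. It is finite exactly when $\mu\in I_i$. With $\mathbf x$ and $\mathbf v$ computed from $\boldsymbol\lambda$ as in line 1, put

$$F(\boldsymbol\lambda)=\sum_jD\big(P_j^{h_j,\gamma_j}\|P_j\big)+\sum_iG_i\big((\mathbf{Ax})_i,(\mathbf{Sv})_i\big).\tag{5}$$

When $F(\boldsymbol\lambda)<\infty$, exactly one value of $\mathbf s^{t-1}$ makes line 3 return $\mathbf z=\mathbf{Ax}$ (Appendix A). We denote it by $\mathbf s^\circ(\boldsymbol\lambda)$.

## III. Fixed Points for Log-Concave Models

**Theorem 1.** *For a log-concave model, sum-product GAMP has a fixed point if and only if $Z(\mathbf y)>0$. In that case the fixed point is unique, and its beliefs are the unique global minimizer of (4).*

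*Proof:* See Appendix B.

No condition is placed on the size, rank, mean or conditioning of $\mathbf A$. The proof rests on three convexity statements. Each input term of (3) is bounded below by a convex function of $(x_j,\log v_j)$ that touches it at the fixed point. Each $G_i$ is convex in $(\mu,\log\tau)$ and increasing in $\tau$. Finally, $\log(\mathbf{Sv})_i$ is convex in $\log\mathbf v$.

## IV. Convergence of Damped GAMP

### A. Global Convergence

Define the merit function

$$V(\boldsymbol\lambda,\mathbf s)=F(\boldsymbol\lambda)+\|\mathbf s-\mathbf s^\circ(\boldsymbol\lambda)\|^2,\tag{6}$$

with $V=\infty$ where $F=\infty$, and write $V^t=V(\boldsymbol\lambda^t,\mathbf s^{t-1})$. The *backtracking rule* takes for $\theta_t$ the first of $1,\frac12,\frac14,\dots$ such that

$$V^{t+1}\le V^t-\|\mathbf x^{t+1}-\mathbf x^t\|^2-\|\mathbf v^{t+1}-\mathbf v^t\|^2-\theta_t\|\mathbf s^t-\mathbf s^{t-1}\|^2.\tag{7}$$

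This rule is in the spirit of [7]. Evaluating $V$ requires $m$ monotone scalar equations and no linear system.

**Theorem 2.** *Let Assumption 1 hold, and take any initial state with $F(\boldsymbol\lambda^0)<\infty$. There is a $\bar\theta>0$ with the following properties. Run Algorithm 1 either with a constant $\theta\le\bar\theta$ or with the backtracking rule.*

*(a) Inequality (7) holds at every step, backtracking always stops at some $\theta_t\ge\bar\theta/2$, and the whole sequence $(\boldsymbol\lambda^t,\mathbf s^{t-1})$ converges to a fixed point of sum-product GAMP.*

*(b) If the model is log-concave, the limit gives the global minimizer of (4) and the convergence is geometric.*

*Proof:* See Appendix C.

If the likelihoods are positive, every initial state is allowed. Otherwise the condition is that $(\mathbf{Ax}^0)_i\in I_i$ for all $i$. Backtracking needs no knowledge of $\bar\theta$.

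### B. An Explicit Damping Level

At the fixed point of a log-concave model, set

$$\tilde{\mathbf A}=\operatorname{Diag}(\boldsymbol\tau)^{-1/2}\mathbf A\operatorname{Diag}(\mathbf v)^{1/2},\qquad\kappa=\|\tilde{\mathbf A}\|_2^2.$$

The rows of $\tilde{\mathbf A}$ are unit vectors, so $1\le\kappa\le m$.

**Theorem 3.** *For a log-concave model with $Z(\mathbf y)>0$ and constant $\theta<1/(3\kappa)$, the Jacobian of Algorithm 1 at its fixed point has spectral radius less than one. In particular, $\theta<1/(3m)$ suffices for every such model.*

*Proof:* See Appendix D.

Unlike the local result of [5], this accounts for the adaptation of the variances. The order $1/m$ is optimal. For Gaussian models, the linearized mean recursion is that of [5] with $\theta_s=1$ and $\theta_x=\theta$. By [5, Theorem 2], it diverges for the $m\times m$ all-ones matrix at high signal-to-noise ratio once $\theta>4/m$.

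## V. Sharpness of the Results

One might hope to drop log-concavity from Theorem 1, to damp only the means, or to make the threshold of Theorem 3 global. None of these is possible.

**Theorem 4.**

*(a) Let $P$ be any probability measure that is not a point mass and has no log-concave density. There is an AWGN model with $n=2$ and $P_1=P_2=P$ for which GAMP has at least two fixed points.*

*(b) There is a log-concave model on which the algorithm of [5], which damps $\mathbf x$ and $\mathbf s$ but not the variances, fails for all damping constants. Started at $\mathbf x=\mathbf 0$, $\mathbf s=\mathbf 0$, it does not converge, except for countably many initial variances.*

*(c) There is a log-concave model with $m=n=1$ and a positive likelihood such that, for every constant $\theta\in(0,1]$, Algorithm 1 fails to converge from some initial state.*

*Proof:* See Appendix E.

By Theorem 1 and part (a), a non-degenerate prior gives a unique fixed point for all matrices and all AWGN data if and only if it is log-concave. By part (c), $\bar\theta$ in Theorem 2 must depend on the initial state.

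## Conclusions

For log-concave models and arbitrary matrices, the critical point characterized in [1] is a unique global minimum, and damped GAMP finds it. Convergence to a fixed point persists for general priors.

Some questions remain. We have not treated non-log-concave likelihoods, for which $\boldsymbol\tau_s$ can be negative. The constant $\bar\theta$ comes from compactness, so Theorem 2 gives no iteration bound. Finally, the results concern the minimization of the LSL-BFE, and say nothing about how well its minimizer approximates the true marginals.

## Appendix A: Scalar Convexity

Let $\nu$ be as in (2), and let $I$ be the interior of the convex hull of its support. The function $\psi$ is real analytic for $\gamma>0$. For fixed $\gamma$, the mean $x$ of $\nu^{h,\gamma}$ has derivative $\partial x/\partial h=v>0$, its variance, and maps $\mathbb R$ onto $I$. Any $b$ with mean $x$ and finite variance satisfies

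$$D(b\|\nu)+\tfrac\gamma2\operatorname{var}(b)=D(b\|\nu^{h,\gamma})+hx-\tfrac\gamma2x^2-\psi(h,\gamma).$$

Hence, for $x\in I$, the minimum

$$\phi(x,\gamma)=\min\big\{D(b\|\nu)+\tfrac\gamma2\operatorname{var}(b):\ b\text{ has mean }x\big\}\tag{8}$$

is attained only by the measure $\nu^{h,\gamma}$ with mean $x$. The function $\phi$ is analytic and concave in $\gamma$, and

$$\partial_x\phi=h-\gamma x,\qquad\partial_\gamma\phi=v/2.\tag{9}$$

For $\nu=\ell_i\,du$ we have $G_i(\mu,\tau)=\phi(\mu,1/\tau)+\frac12\log(2\pi\tau)$. The belief in line 3 has $h=p_i/\tau_i$ and $\gamma=1/\tau_i$. This shows that $\mathbf s^\circ$ is well defined and analytic. By (9), the outputs of line 4 satisfy at every iteration

$$s_i=-\partial_\mu G_i(z_i,\tau_i),\qquad\tau_{s_i}=2\,\partial_\tau G_i(z_i,\tau_i).\tag{10}$$

Let $Y=u-x$, and let $\Sigma$ be the covariance matrix of $(Y,Y^2)$ under $\nu^{h,\gamma}$. Differentiating (2) gives

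$$(\delta x,\delta v)^T=\Sigma\,(\alpha,\beta)^T,\qquad\alpha=\delta h-x\,\delta\gamma,\quad\beta=-\delta\gamma/2.\tag{11}$$

In the two lemmas below, $\nu$ is a log-concave prior or a likelihood satisfying Assumption 1(c). Its density is then log-concave and is not of the form $e^{au+c}$ on all of $\mathbb R$.

**Lemma 1.** $\gamma v<1$ *and* $\Sigma\prec\operatorname{Diag}(1/\gamma,\ 2v/\gamma)$.

*Proof:* Let $b$ be the density of $\nu^{h,\gamma}$ and $q$ that of $\mathcal N(x,1/\gamma)$. The ratio $b/q$ is log-concave and non-constant, so $\{b>q\}$ is a non-empty interval. It is not a half-line, because $b$ and $q$ have equal mass and mean. If its endpoints are $u_1,u_2$, then $\int(u-u_1)(u-u_2)(b-q)\,du<0$. This says $v<1/\gamma$.

Next let $g=\alpha Y+\beta(Y^2-v)$. We claim that

$$\mathbb Eg^2\le\frac{\alpha^2}\gamma+\frac{4\beta^2v}{\gamma+\sqrt{\gamma/v}}.\tag{12}$$

Suppose first that $b=e^{-W}$, with $W$ smooth and $\gamma\le W''\le L<\infty$. Put

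$$w(u)=e^{W(u)}\int_u^\infty ge^{-W}=-e^{W(u)}\int_{-\infty}^uge^{-W}.$$

Then $g=W'w-w'$, and $w,w',w''$ grow at most polynomially. Integration by parts gives

$$\mathbb Eg^2=\mathbb E[g'w]=\mathbb E[w'^2]+\mathbb E[W''w^2].$$

By [12, Theorem 1.3], a $\gamma$-uniformly log-concave law on $\mathbb R$ with variance $v$ has Poincaré constant at most $\sqrt{v/\gamma}$. Thus $\mathbb E[w'^2]\ge\sqrt{\gamma/v}\,\operatorname{var}(w)$. Since $\mathbb Eg'=\alpha$,

$$\begin{aligned}\mathbb Eg^2&=2\mathbb E[g'w]-\mathbb E[w'^2]-\mathbb E[W''w^2]\\&\le2\alpha\,\mathbb Ew-\gamma(\mathbb Ew)^2+2\operatorname{cov}(g',w)-\big(\gamma+\sqrt{\gamma/v}\big)\operatorname{var}(w).\end{aligned}$$

Completing the squares and using $\operatorname{var}(g')=4\beta^2v$ gives (12).

For general $b$, write $b*\mathcal N(0,\epsilon)=e^{-W_\epsilon}$. Then $W_\epsilon''=1/\epsilon-v_\epsilon/\epsilon^2$, where $v_\epsilon$ is the variance of a measure (2) with parameter $\gamma+1/\epsilon$. The first part of the proof gives $\gamma/(1+\epsilon\gamma)\le W_\epsilon''\le1/\epsilon$. Apply the smooth case and let $\epsilon\to0$ to obtain (12).

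Finally, $\sqrt{\gamma/v}>\gamma$, so (12) gives $\mathbb Eg^2<(\alpha^2+2v\beta^2)/\gamma$ when $\beta\ne0$. When $\beta=0$ and $\alpha\ne0$, the same strict bound is $v<1/\gamma$. ∎

**Lemma 2.** *The function $(x,\omega)\mapsto\phi(x,e^\omega)$ has a positive definite Hessian on $I\times\mathbb R$. The same holds for $(\mu,\omega)\mapsto G_i(\mu,e^\omega)$.*

*Proof:* By (9), the gradient is $(h-\gamma x,\ \gamma v/2)$. Use (11) with $\beta=-\gamma\,\delta\omega/2$ and $\xi=(\delta x,\delta v)^T$. The Hessian form is

$$\begin{aligned}&\delta x\,(\alpha-\gamma\,\delta x)+\tfrac\gamma2\,\delta\omega\,(v\,\delta\omega+\delta v)\\&\qquad=\xi^T\Big[\Sigma^{-1}-\operatorname{Diag}\Big(\gamma,\frac\gamma{2v}\Big)\Big]\xi+\frac{2v}\gamma\Big(\beta-\frac{\gamma\,\delta v}{2v}\Big)^2.\end{aligned}$$

By Lemma 1 this is positive unless $\xi=0$, which forces $\delta x=\delta\omega=0$. For the second claim, $G_i(\mu,e^\omega)=\phi(\mu,e^{-\omega})+\omega/2+\text{const}$. ∎

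## Appendix B: Proof of Theorem 1

### A. Optimality and Uniqueness

Let hats denote a fixed point. Lines 2 and 4–6 give

$$\hat{\mathbf z}=\mathbf A\hat{\mathbf x},\qquad\hat{\boldsymbol\gamma}=\mathbf S^T\hat{\boldsymbol\tau}_s,\qquad\hat{\mathbf h}-\hat{\boldsymbol\gamma}.\hat{\mathbf x}=\mathbf A^T\hat{\mathbf s}.\tag{13}$$

Let $(b_x,b_z)$ be feasible for (4) with $J<\infty$. Write $\mathbf x,\mathbf v$ for the means and variances of $b_x$, and put $\boldsymbol\mu=\mathbf{Ax}$ and $L_j=\log(v_j/\hat v_j)$. The beliefs have densities, so all their means are interior to the supports.

By Lemma 2 and (10),

$$G_i(\mu_i,\tau_i)\ge G_i(\hat z_i,\hat\tau_i)-\hat s_i(\mu_i-\hat z_i)+\tfrac12\hat\tau_{s_i}\hat\tau_i\log(\tau_i/\hat\tau_i).$$

Concavity of the logarithm gives $\hat\tau_i\log(\tau_i/\hat\tau_i)\ge\sum_jS_{ij}\hat v_jL_j$. Since $\hat\tau_{s_i}>0$, summing over $i$ and using (13) yields

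$$\sum_i\big[G_i(\mu_i,\tau_i)-G_i(\hat z_i,\hat\tau_i)\big]\ge-\hat{\mathbf s}^T\mathbf A(\mathbf x-\hat{\mathbf x})+\tfrac12\sum_j\hat\gamma_j\hat v_jL_j.\tag{14}$$

For the input terms, apply (8) with $\nu=P_j$ and $\gamma=\hat\gamma_je^{-L_j}$. For this choice $\gamma v_j=\hat\gamma_j\hat v_j$, so by (9) and (13),

$$\begin{aligned}D(b_{x_j}\|P_j)&\ge\phi_j(x_j,\hat\gamma_je^{-L_j})-\tfrac12\hat\gamma_j\hat v_j\\&=D(\hat b_{x_j}\|P_j)+(\mathbf A^T\hat{\mathbf s})_j(x_j-\hat x_j)-\tfrac12\hat\gamma_j\hat v_jL_j+B_j.\end{aligned}\tag{15}$$

Here $B_j$ is the excess of $\phi_j(x,e^\omega)$ over its tangent plane at $(\hat x_j,\log\hat\gamma_j)$, evaluated at the displacement $(x_j-\hat x_j,-L_j)$. The linear terms of (14) and (15) cancel, leaving

$$J(b_x,b_z)-J(\hat b_x,\hat b_z)\ge\sum_jB_j\ge0.\tag{16}$$

By Lemma 2, equality forces $\mathbf x=\hat{\mathbf x}$ and $\mathbf v=\hat{\mathbf v}$. Uniqueness of the minimizer in (8) then gives $b_x=\hat b_x$ and $b_z=\hat b_z$.

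Thus every fixed point gives the unique minimizer of (4). The input beliefs determine $\hat{\boldsymbol\lambda}$, and $\hat{\mathbf s}=\mathbf s^\circ(\hat{\boldsymbol\lambda})$, so there is at most one fixed point.

### B. Existence

Call $\mathbf x$ *interior* if each $x_j$ is interior to the support of $P_j$ and each $(\mathbf{Ax})_i\in I_i$. Interior points form an open set. Up to finitely many hyperplanes, it is the set where the integrand of $Z(\mathbf y)$ is positive. Hence an interior point exists if and only if $Z(\mathbf y)>0$.

The mean $\hat{\mathbf x}$ of a fixed point is interior by (13). Conversely, given an interior point, choose $\boldsymbol\lambda^0$ with these means. Then $F(\boldsymbol\lambda^0)<\infty$, and Theorem 2(a), whose proof does not use Theorem 1, supplies a fixed point. ∎

## Appendix C: Proof of Theorem 2

Write $\mathbf s^+(\boldsymbol\lambda,\mathbf s)$ and $\mathbf T(\boldsymbol\lambda,\mathbf s)$ for the outputs of lines 4 and 5, and put $\boldsymbol\mu=\mathbf{Ax}$. The set $U=\{F<\infty\}$ is open, and $V$ is analytic on $U\times\mathbb R^m$.

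### A. Confinement

Rescale so that $\ell_i\le1$, which changes $F$ by a constant. The $i$th bracket of (3) equals $D(b_{z_i}\|\mathcal N(\mu_i,\tau_i))-\mathbb E\log\ell_i$, so $G_i\ge0$. Consider all states with $V\le V^0$. For these, every term of (5) is at most $V^0$.

*Upper bounds.* For any event $E$, we have $b(E)\log(1/P_j(E))\le D(b\|P_j)+\log2$. So for each $\epsilon>0$ there is an $R$, independent of the state, with $b_{x_j}([-R,R])\ge1-\epsilon$. Cantelli's inequality gives $|x_j|\le R+\sqrt{\epsilon v_j/(1-\epsilon)}$. Since $\sum_j|A_{ij}|\sqrt{v_j}\le\sqrt{n\tau_i}$, for every $\delta>0$ there is an $R_\delta$ with

$$|x_j|\le R_\delta+\delta\sqrt{v_j},\qquad|\mu_i|\le R_\delta+\delta\sqrt{\tau_i}.\tag{17}$$

By Assumption 1(c), after a reflection if necessary, $\ell_i(u)\le K\min(1,e^{cu})$ for some $K,c>0$. For $0<a\le c/2$ this gives $\int\ell_i(u)e^{-au}du\le2K/a$. By Jensen's inequality, any $b$ with mean $\mu_i$ has $D(b\|\ell_i)\ge\log(a/2K)-a|\mu_i|$. Hence

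$$V^0\ge G_i(\mu_i,\tau_i)\ge\log(a\sqrt{\tau_i}/K)-a|\mu_i|.$$

Take $a=L/\sqrt{\tau_i}$ with $L=Ke^{V^0+2}$. Then either $\sqrt{\tau_i}<2L/c$ or $|\mu_i|\ge2\sqrt{\tau_i}/L$. In the second case, (17) with $\delta=1/L$ gives $\sqrt{\tau_i}\le LR_\delta$. So $\boldsymbol\tau$ is bounded. As $\mathbf A$ has no zero column, $\mathbf v$ is bounded, and by (17) so are $\mathbf x$ and $\boldsymbol\mu$.

*Rows satisfying (d1).* If $P_j$ has density at most $B$, then $D(b_{x_j}\|P_j)\ge-\frac12\log(2\pi ev_j)-\log B$. So $v_j$, and hence $\tau_i$, is bounded away from zero. If $\mu_i$ is at distance $\delta$ from a finite endpoint of $I_i$, any belief on $I_i$ with this mean has entropy at most $\log(e\delta)$. Then $G_i\ge\frac12\log(2\pi\tau_i)-\log(e\delta)$, so $\delta$ is bounded away from zero. Thus $(\mu_i,\tau_i)$ lies in a compact subset of $I_i\times(0,\infty)$.

*Rows satisfying (d2).* Let $N$ be standard normal. Line 4 reads

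$$s_i^+=g(p_i,\tau_i),\qquad\tau_{s_i}=-\partial_pg(p_i,\tau_i),\qquad g(p,\tau)=\partial_p\log\mathbb E\,\ell_i(p+\sqrt\tau N).$$

By bounded convergence, $g$ and $\partial_pg$ are continuous on $\mathbb R\times[0,\infty)$, and $\partial_pg<0$ there. Also $s_i^\circ$ is the zero of the strictly increasing function $s\mapsto s-g(\mu_i-\tau_is,\tau_i)$. It is therefore continuous in $(\mu_i,\tau_i)\in\mathbb R\times[0,\infty)$.

In both cases $s_i^\circ$ is bounded, and then so are $s_i$ and $p_i$. By continuity, $s_i^+$ is bounded and $\tau_{s_i}$ lies in a compact subset of $(0,\infty)$. Consequently there is a compact box $\mathcal B\subset\mathbb R^n\times(0,\infty)^n$ containing $\boldsymbol\lambda^0$ and every $\mathbf T(\boldsymbol\lambda,\mathbf s)$ with $V(\boldsymbol\lambda,\mathbf s)\le V^0$. The same bounds show that

$$\mathcal K=\{(\boldsymbol\lambda,\mathbf s):\boldsymbol\lambda\in\mathcal B,\ V(\boldsymbol\lambda,\mathbf s)\le V^0\}$$

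is a compact subset of $U\times\mathbb R^m$. Since $\mathcal B$ is convex, any step from $\mathcal K$ that satisfies (7) stays in $\mathcal K$.

### B. Descent

Below, $c$ and $K$ denote positive constants that do not depend on the state in $\mathcal K$.

Let $\boldsymbol\eta(\boldsymbol\lambda)$ collect the expectations of $(u,-u^2/2)$ under the input beliefs. Its Jacobian $\mathbf C(\boldsymbol\lambda)$ is their covariance matrix. The kernel of $\mathbf C$ does not depend on $\boldsymbol\lambda$, and is trivial unless some prior has exactly two support points. Let $\Pi$ be the orthogonal projection onto the range of $\mathbf C$. Then $\mathbf C\succeq c\,\Pi$ on $\mathcal B$, and the beliefs depend on $\boldsymbol\lambda$ only through $\Pi\boldsymbol\lambda$.

The gradient of the first sum in (5) is $\mathbf C\boldsymbol\lambda$. Since $\boldsymbol\eta=(\mathbf x,-(\mathbf v+\mathbf x.\mathbf x)/2)$, equation (10) shows that the gradient of the second sum with respect to $\boldsymbol\eta$ is $-\mathbf T(\boldsymbol\lambda,\mathbf s^\circ)$. Therefore

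$$\nabla F(\boldsymbol\lambda)=\mathbf C(\boldsymbol\lambda)\big[\boldsymbol\lambda-\mathbf T(\boldsymbol\lambda,\mathbf s^\circ(\boldsymbol\lambda))\big].\tag{18}$$

For a state in $\mathcal K$, put $\mathbf d=\mathbf T(\boldsymbol\lambda,\mathbf s)-\boldsymbol\lambda$, $\ d=\|\Pi\mathbf d\|$ and $e=\|\mathbf s-\mathbf s^\circ\|$. By (18),

$$\|\nabla F+\mathbf C\mathbf d\|\le Ke.\tag{19}$$

The map $s_i\mapsto s_i^+$ fixes $s_i^\circ$ and has derivative $1-\tau_{z_i}/\tau_i\in(0,1)$. The segment from $\mathbf s$ to $\mathbf s^\circ$ lies in $\mathcal K$. So for some constant $\rho<1$,

$$\|\mathbf s^+-\mathbf s^\circ\|\le\rho e,\qquad(1-\rho)e\le\|\mathbf s^+-\mathbf s\|\le e.\tag{20}$$

For all sufficiently small $\theta$, uniformly on $\mathcal K$, the point $\boldsymbol\lambda^+=\boldsymbol\lambda+\theta\mathbf d$ lies in a fixed compact subset of $U$. Taylor's theorem with (19) and (20) then gives

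$$F(\boldsymbol\lambda^+)\le F(\boldsymbol\lambda)-c\theta d^2+K\theta de+K\theta^2d^2,\qquad\|\mathbf s^+-\mathbf s^\circ(\boldsymbol\lambda^+)\|\le\rho e+K\theta d.$$

Square the second bound, add it to the first, and absorb the cross terms by Young's inequality. For small $\theta$,

$$V(\boldsymbol\lambda^+,\mathbf s^+)\le V(\boldsymbol\lambda,\mathbf s)-\tfrac12c\,\theta d^2-\tfrac12(1-\rho^2)e^2.$$

The terms subtracted in (7) total at most $K\theta^2d^2+\theta e^2$. Hence there is a $\bar\theta\in(0,1]$ such that (7) holds on $\mathcal K$ for all $\theta\le\bar\theta$. Under either step rule, the iterates stay in $\mathcal K$ and $\theta_t$ is bounded below.

### C. Convergence

Let $R_t=d_t+e_t$. Since $\mathbf C\succeq c\,\Pi$ on the convex set $\mathcal B$, we have $\|\boldsymbol\eta^{t+1}-\boldsymbol\eta^t\|\ge c\,\theta_td_t$. With (7), (19) and (20), this gives

$$V^t-V^{t+1}\ge cR_t^2,\qquad\|\nabla V(\boldsymbol\lambda^t,\mathbf s^{t-1})\|\le KR_t,\tag{21}$$

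where $c$ now also depends on the lower bound for $\theta_t$.

We conclude by the Łojasiewicz argument, as in [14]. Let $V^\infty=\lim V^t$. The limit points of the iterates form a compact set on which the analytic function $V$ equals $V^\infty$. Łojasiewicz's inequality gives an $a\in(0,1)$ such that $|V-V^\infty|^a\le K\|\nabla V\|$ near this set. If $V^t=V^\infty$ for some $t$, then $R_t$ vanishes from then on. Otherwise, for large $t$, concavity and (21) give

$$(V^t-V^\infty)^{1-a}-(V^{t+1}-V^\infty)^{1-a}\ge\frac{(1-a)(V^t-V^{t+1})}{(V^t-V^\infty)^a}\ge cR_t.$$

Thus $\sum_tR_t<\infty$, so $\Pi\boldsymbol\lambda^t$ and $\mathbf s^t$ converge. Then $\mathbf T^t$ converges. Since $\theta_t$ is bounded below, line 6 shows that $\boldsymbol\lambda^t$ has the same limit as $\mathbf T^t$. The limiting state is a fixed point, which proves (a).

In a log-concave model, the limit is the minimizer of Theorem 1. The map $\boldsymbol\lambda\mapsto(\mathbf x,\mathbf v)$ is a local diffeomorphism by (11). So (16) and Lemma 2 show that $F$, and hence $V$, grows quadratically away from the fixed point. The Hessian of $V$ there is thus positive definite, and $V-V^\infty\le K\|\nabla V\|^2$ nearby. By (21), $V^t-V^\infty\le K(V^t-V^{t+1})$ for large $t$. Hence $V^t-V^\infty$ decays geometrically, and by quadratic growth so does the distance to the fixed point. ∎

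## Appendix D: Proof of Theorem 3

All coefficients are evaluated at the fixed point. By (11), we may use $\boldsymbol\xi=(\delta\mathbf x,\delta\mathbf v)$ as coordinates for perturbations of $\boldsymbol\lambda$. Let $\mathbf M$ be block diagonal with blocks $\Sigma_j^{-1}$, put $\delta\boldsymbol\tau=\mathbf S\,\delta\mathbf v$, and define

$$Q(\boldsymbol\xi,\delta\mathbf z)=\boldsymbol\xi^T\mathbf M\boldsymbol\xi-\sum_j\gamma_j\,\delta x_j^2+\sum_i(\delta z_i,\delta\tau_i)\,\nabla^2G_i\,(\delta z_i,\delta\tau_i)^T.$$

This form is positive definite. Indeed, by Lemma 2 and (10), the $i$th output term exceeds $-\tau_{s_i}\delta\tau_i^2/(2\tau_i)$ unless $\delta z_i=\delta\tau_i=0$. Cauchy–Schwarz gives

$$\Big(\frac{\delta\tau_i}{\tau_i}\Big)^2\le\sum_j\tilde A_{ij}^2\Big(\frac{\delta v_j}{v_j}\Big)^2.\tag{22}$$

So the output terms sum to at least $-\sum_j\gamma_j\delta v_j^2/(2v_j)$, and Lemma 1 completes the argument.

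Using (10) and (11), the linearization of Algorithm 1 is

$$\begin{aligned}\tfrac12\nabla_{\delta\mathbf z}Q(\boldsymbol\xi^t,\delta\mathbf z^t)&=-\delta\mathbf s^t,\\\boldsymbol\tau.(\delta\mathbf s^t-\delta\mathbf s^{t-1})&=\delta\mathbf z^t-\mathbf A\,\delta\mathbf x^t,\\\theta^{-1}\mathbf M(\boldsymbol\xi^{t+1}-\boldsymbol\xi^t)+\tfrac12\nabla_{\boldsymbol\xi}Q(\boldsymbol\xi^t,\delta\mathbf z^t)&=(\mathbf A^T\delta\mathbf s^t,\mathbf 0).\end{aligned}\tag{23}$$

Let $\zeta\ne0$ be an eigenvalue, with solution $\zeta^t(\boldsymbol\xi,\delta\mathbf z,\delta\mathbf s)$. Put $N_x=\boldsymbol\xi^H\mathbf M\boldsymbol\xi$ and $N_s=\sum_i\tau_i|\delta s_i|^2$, and let $q$ be the Hermitian extension of $Q$ at $(\boldsymbol\xi,\delta\mathbf z)$. Then $q>0$, since otherwise the whole solution vanishes. Pair the first equation with the conjugate of $\delta\mathbf z$ and the third with that of $\boldsymbol\xi$. Adding them and using the second gives

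$$(\zeta-1)N_x/\theta+q+(1-1/\bar\zeta)N_s=0.\tag{24}$$

If $\zeta$ is not real, the imaginary part of (24) gives $N_s=|\zeta|^2N_x/\theta$. Then (24) becomes $(|\zeta|^2-1)N_x/\theta+q=0$, so $|\zeta|<1$. Real $\zeta\ge1$ is excluded directly by (24).

Suppose now that $\zeta\le-1$. Take a real solution and put $r=1-1/\zeta>1$. By (24), $N_x>0$ and $2N_x/\theta\le q+rN_s$. By the first two equations of (23), $\delta\mathbf z$ minimizes

$$Q(\boldsymbol\xi,\cdot)+r^{-1}\sum_i\big(\,\cdot-\mathbf A\,\delta\mathbf x\big)_i^2/\tau_i,$$

and the minimum is $q+rN_s$. Comparing with the value at zero,

$$2N_x/\theta\le N_x+\sum_i\partial_\tau^2G_i\,\delta\tau_i^2+\sum_i(\mathbf A\,\delta\mathbf x)_i^2/\tau_i.\tag{25}$$

The last sum is at most $\kappa\sum_j\delta x_j^2/v_j\le\kappa N_x$. Concavity of $\phi$ in $\gamma$ gives

$$\partial_\tau^2G_i\le\frac{\tau_{z_i}}{\tau_i^3}-\frac1{2\tau_i^2}\le\frac1{2\tau_i^2}.$$

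A log-concave law with variance $v$ has fourth central moment at most $9v^2$ [15, Theorem 4]. So $(\Sigma_j)_{22}\le8v_j^2$, and $\sum_j(\delta v_j/v_j)^2\le8N_x$. Each column of $\tilde{\mathbf A}$ has squared norm at most $\kappa$. By (22), the middle sum in (25) is therefore at most $4\kappa N_x$. Hence $2/\theta\le1+5\kappa\le6\kappa$, contrary to $\theta<1/(3\kappa)$. ∎

## Appendix E: Proof of Theorem 4

### A. Non-Log-Concave Priors

The second derivative of the log-density of $P*\mathcal N(0,1/\gamma)$ at $h/\gamma$ is $\gamma(\gamma v-1)$, where $v$ is the variance of $P^{h,\gamma}$. Suppose that $\gamma v\le1$ for all $(h,\gamma)$. Then $P$ is a weak limit of log-concave measures, and so is a point mass or has a log-concave density [16]. We may therefore fix $(h,\gamma)$ with $\gamma v>1$. Let $x$ be the mean of $P^{h,\gamma}$.

Take $m>2\gamma v$, and let $\mathbf A$ be the $m\times2$ all-ones matrix. Let the noise variance and the observations be

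$$\sigma^2=m/\gamma-2v,\qquad y_i=2x+\sigma^2(h-\gamma x)/m.$$

For this channel, $\tau_{s_i}=1/(\sigma^2+\tau_i)$ and $s_i^\circ=(y_i-\mu_i)/\sigma^2$. So $h_1=h_2=h$, $\gamma_1=\gamma_2=\gamma$ satisfies (13) and is a fixed point.

Now set $h_1=h+\epsilon$ and $h_2=h-\epsilon$, and let $\Delta$ denote the resulting changes. Then $\Delta x_j=\pm v\epsilon+O(\epsilon^2)$, while $\Delta\mu_i$ and $\Delta\tau_i$ are $O(\epsilon^2)$. By (2), (10) and (13),

$$\begin{aligned}\Delta D(b_{x_j}\|P)&=D(b_{x_j}\|P^{h,\gamma})+(h-\gamma x)\Delta x_j-\tfrac\gamma2\big(\Delta v_j+(\Delta x_j)^2\big),\\\sum_i\Delta G_i&=\sum_j\big[-(h-\gamma x)\Delta x_j+\tfrac\gamma2\Delta v_j\big]+O(\epsilon^4).\end{aligned}$$

Since $D(b_{x_j}\|P^{h,\gamma})=v\epsilon^2/2+O(\epsilon^3)$, we get $\Delta F=v(1-\gamma v)\epsilon^2+O(\epsilon^3)$, which is negative for small $\epsilon\neq0$. Start Algorithm 1 at such a point with $\mathbf s^{-1}=\mathbf s^\circ$. By Theorem 2(a), it converges to a fixed point with strictly smaller $F$.

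### B. Damping Only the Means

Take $n=1$, $P_1=\mathcal N(0,1)$, $\mathbf A=\mathbf 1\in\mathbb R^m$ and $\ell_i(u)=e^{-u^6}$. By symmetry, all means stay zero, so their damping has no effect. With $N$ standard normal,

$$\tau_{s_i}=-\frac{\mathbb E\,\ell_i''(\sqrt vN)}{\mathbb E\,\ell_i(\sqrt vN)}=v^2\chi(v),\qquad\chi(v)=\frac{\mathbb E\big[(30N^4-36v^3N^{10})e^{-v^3N^6}\big]}{\mathbb E\big[e^{-v^3N^6}\big]}.$$

The function $\chi$ is positive and $C^1$ on $[0,1]$, with $\chi(0)=90$. The variance evolves by $v\mapsto\Psi(v)=1/(1+mv^2\chi(v))$.

The fixed point $\hat v$ of $\Psi$, unique by Theorem 1, satisfies $m\hat v^3\chi(\hat v)=1-\hat v$. So $\hat v\to0$ as $m\to\infty$, and

$$\Psi'(\hat v)=-(1-\hat v)\Big(2+\frac{\hat v\chi'(\hat v)}{\chi(\hat v)}\Big)\to-2.$$

For large $m$ the fixed point is repelling, so an orbit converges only if it hits $\hat v$ exactly. Since $\Psi$ is analytic and non-constant on $(0,\infty)$, only countably many orbits do.

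### C. Constant Damping

Take $A=1$, a prior density proportional to $e^{-f_x}$, and $\ell=e^{-f_z}$. Here $f_x$ and $f_z$ are the even, convex, piecewise linear functions with

$$f_x'=2\,k!\ \text{ on }(k,k+1),\ k\ge0;\qquad f_z'=0\ \text{ on }(0,\tfrac12);\qquad f_z'=k!\ \text{ on }(k-\tfrac12,k+\tfrac12),\ k\ge1.$$

Fix $\theta$. For a large integer $k$, put $K=k!$ and $H=\theta K/(2-\theta)$, and define

$$\mathcal R_\pm=\{(h,\gamma,s):\ |h\mp H|\le k+2,\ \ 0<\gamma\le1,\ \ |s|\le2K\}.$$

These two sets are at positive distance from each other. We show that one step maps $\mathcal R_+$ into $\mathcal R_-$. By symmetry it then also maps $\mathcal R_-$ into $\mathcal R_+$, so no orbit starting in them converges. All estimates below are uniform on $\mathcal R_+$ as $k\to\infty$.

The log-density of the input belief has slope $h-\gamma u-f_x'(u)$. This is at least $H/2$ for $u<k$ and at most $-H/2$ for $u>k$. So $|u-k|$ is stochastically dominated by an exponential variable of rate $H/2$, and $\mathbb E(u-k)^2\le8/H^2$. Hence $x=k+o(1)$, $\tau=v\le8/H^2$ and $\tau K=o(1)$. It follows that $p'=p-\tau K=k+o(1)$.

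The output belief is proportional to $e^{-\tilde f(u)}\mathcal N(u;p',\tau)$, where $\tilde f(u)=f_z(u)-f_z(k)-K(u-k)$. This function is non-negative and vanishes for $|u-p'|\le\frac14$. The mean and variance of the belief therefore differ from $p'$ and $\tau$ by $O(e^{-c/\tau})$. Thus $s^+=-K+o(1)$ and $\tau_s=o(1)$.

In particular, $0<\gamma^+\le1$ and $|s^+|\le2K$. Finally, $(2-\theta)H=\theta K$ gives

$$|h^++H|=\big|(1-\theta)(h-H)+\theta(\tau_sx+s^++K)\big|\le k+2.$$

The new state lies in $\mathcal R_-$. ∎
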